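\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\OP}[2]{\mathcal{O}_{#1}^{#2}}
\newcommand{\HP}[2]{\mathcal{H}_{#1}^{#2}}

\title{Changing the exponent in nuclear $L^p$~operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call an algebra of operators on an $L^p$~space nuclear if its identity map is a pointwise limit of maps which compress to a matrix algebra and return through a contractive row and column over the algebra. For $p=2$ one gets exactly the nuclear C*-algebras. For $p\in(1,\infty)\setminus\{2\}$, we attach to each such algebra a canonical nuclear $L^q$~operator algebra for every $q\in(1,\infty)$, in particular a nuclear C*-algebra. We prove that the category of these algebras and contractive homomorphisms is the same for all $p\neq2$. Algebras of amenable \'etale groupoids are nuclear, and the construction takes $\OP{d}{p}$ to $\OP{d}{q}$. The class is strictly larger. It contains a purely infinite simple completion of the Leavitt algebra $L_d$, with amenability constant~$1$, whose C*-algebra is $\mathcal{O}_d$ and which is not isomorphic to the algebra of any Hausdorff \'etale groupoid.
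\end{abstract}

\maketitle

Phillips~\cite{Ph1} introduced analogs $\OP{d}{p}$ of the Cuntz algebras on $L^p$~spaces. There are now analogs of many other C*-algebras, including those of \'etale groupoids~\cite{GL}. In each case the word ``analog'' refers to a recipe: one has combinatorial or dynamical data which can be represented on $L^p$ for every~$p$. The resulting algebras need not be related by homomorphisms. By Theorem~9.2 of~\cite{Ph1}, every continuous homomorphism from $\OP{d}{p}$ to $\OP{d}{q}$ is zero when $p\neq q$. The subject has lacked an intrinsic condition which singles out the $L^p$~operator algebras that resemble C*-algebras. It has also lacked a way to pass from such an algebra to a C*-algebra, or to another exponent, without going through the data. (See Section~3 of~\cite{Ga} for the state of the general theory.) In this paper we supply both, for the analogs of nuclear C*-algebras.

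Our results are as follows. The condition, which we call nuclearity (Definition~\ref{D:Nuc}), is a form of the completely positive approximation property. It consists only of norm inequalities, and mentions no generators, diagonal subalgebra, or involution. Let $p\in(1,\infty)\setminus\{2\}$ and let $A$ be a nuclear $L^p$~operator algebra. For every $q\in(1,\infty)$ we construct a nuclear $L^q$~operator algebra $A^{(q)}$, with $A^{(p)}=A$ and with $A^{(2)}$ a nuclear C*-algebra (Theorem~\ref{T:Alg}). Contractive representations of $A$ on $L^p$~spaces are automatically $p$-completely contractive (Theorem~\ref{T:CC}). The main theorem (Theorem~\ref{T:Main}) says that $A\mapsto A^{(q)}$ is a functor for contractive homomorphisms. For $q\neq2$ it is an equivalence of categories, and it identifies the contractive representations of $A$ on $L^p(Y)$ with those of $A^{(q)}$ on $L^q(Y)$. For $q=2$ it is faithful. Thus a nuclear C*-algebra which has a nuclear analog for one $p\neq2$ has one for all~$p$.

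For amenable groupoids we recover the known families (Proposition~\ref{P:Gpd}). The introduction of~\cite{Ph1} leaves open whether the various $L^p$~completions of the Leavitt algebra $L_d$ are essentially different. We give a second nuclear analog $\HP{d}{p}$ of $\mathcal{O}_d$ (Theorem~\ref{T:H}). Like $\OP{d}{p}$, it is purely infinite, simple, and amenable. Unlike $\OP{d}{p}$, it embeds contractively in $\mathcal{O}_d$, and it is not isomorphic to a groupoid algebra. So the main theorem is not a statement about \'etale groupoids in disguise.

The closest earlier results concern groupoid algebras. Gardella and Lupini~\cite{GL} describe their representations, Choi, Gardella, and Thiel~\cite{CGT} recover a topologically principal groupoid from its algebra, and Gardella and Gundelach~\cite{GG} describe contractive embeddings. The answers do not depend on $p\neq2$. These results rest on spatial partial isometries, as do the results on matrix norms in~\cite{GL} and~\cite{PV}. Our definition is modelled on factorizations used on Hilbert space by Pisier (Chapter~12 of~\cite{Pi}) and Le Merdy~\cite{LM}. The use of Mazur maps to move isometric group representations between exponents is well known; see~\cite{BFGM}.

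The difficulty here is that Mazur maps are not linear, so they do not respect the linear relations in an algebra. Moreover, our hypothesis provides only approximate isometries. We first perturb these to weighted composition operators, using a theorem of Alspach~\cite{Al}. Mazur maps then carry two pieces of metric information to Hilbert space, one of them only a weak bound on an angle. A contraction argument improves that bound to approximate multiplicativity, and Stein interpolation carries the conclusion to every exponent.

We do not treat $p=1$ or the analogs of nonnuclear C*-algebras. We also do not decide whether $A$ and $A^{(q)}$ always have the same K-theory or the same ideals.

Section~\ref{S:Lamp} contains the facts we need about isometries, and Section~\ref{S:Nuc} contains the definitions. The main estimate is in Section~\ref{S:Est}, and the main theorems are in Section~\ref{S:Main}. Sections \ref{S:Gpd} and~\ref{S:H} contain the examples.

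Scalars are complex unless stated otherwise. Measure spaces are standard and $\sigma$-finite. Banach algebras in the general theory are separable and unital, and homomorphisms and representations are unital. We write $E\otimes F$ for the $L^p$~space of the product measure, $p'$ for the conjugate exponent, and $a'$ for the transpose of an operator~$a$.

\section{Lamperti isometries and Mazur maps}\label{S:Lamp}

In this section, we place each isometry between $L^p$~spaces in an analytic family, and we give the estimates used to move within the family. Let $S$ be the strip $0<\re z<1$, and for $z\in S$ set $L_z(X)=L^{1/\re z}(X)$.

\begin{dfn}\label{D:Lamp}
Let $p\in(1,\infty)$. A \emph{Lamperti isometry} $v\colon L^p(X,\mu)\to L^p(Y,\nu)$ is an operator $v\xi=w\cdot(\xi\circ\sigma)$, in which $\sigma\colon Y\to X$ and $w\colon Y\to\C$ are Borel and $\sigma_*(|w|^p\nu)=\mu$. For $z\in S$, define $v(z)\colon L_z(X)\to L_z(Y)$ by
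\[
v(z)\xi=\sgn(w)|w|^{pz}(\xi\circ\sigma).
\]
Let $v^\dagger(z)$ be the transpose of the isometry $\xi\mapsto\overline{\sgn(w)}|w|^{p(1-z)}(\xi\circ\sigma)$ from $L_{1-z}(X)$ to $L_{1-z}(Y)$. We call $v^\dagger=v^\dagger(1/p)$ the \emph{reverse} of~$v$.
\end{dfn}

For $p\neq2$, every isometry between real or complex $L^p$~spaces has this form (Theorem~3.1 of~\cite{La}). These are the semispatial isometries of~\cite{Ph1}, except that $|w|$ need not be a function of~$\sigma$.

The following facts are immediate from the formulas. The operator $v(z)$ is isometric, $v^\dagger(z)$ is a contractive left inverse for it, and $v^\dagger(z)=v(z)^*$ when $\re z=\frac12$. The constructions respect products, direct sums, and tensor products. The operator $v(1/q)$ is a Lamperti isometry of $L^q$~spaces, and it generates the same families as~$v$. Finally, if $h\in L^\infty(Y)$, then $v^\dagger hv$ is multiplication by the function $\widetilde h$ determined by
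\begin{equation}\label{Eq:CE}
\int_X\widetilde hf\,d\mu=\int_Yh\cdot(f\circ\sigma)|w|^p\,d\nu\qquad\text{for $f\in L^1(X)$.}
\end{equation}

\begin{lem}\label{L:UC}
Let $p\in(1,\infty)$ and $\ep>0$. There is $\delta>0$ such that, for contractions $a$ and $b$ between $L^p$~spaces:
\begin{enumerate}
\item If $\|(a+b)\xi\|\geq(2-\delta)\|\xi\|$ for all $\xi$, then $\|a-b\|\leq\ep$.
\item If $v$ is a Lamperti isometry and $\|av-1\|\leq\delta$, then $\|a-v^\dagger\|\leq\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(1) is uniform convexity. For~(2), apply~(1), with exponent $p'$, to the transposes of $a$ and $v^\dagger$, using $\|(a+v^\dagger)v-2\|\leq\delta$.
\end{proof}

\begin{lem}\label{L:Mazur}
Let $p\in(1,\infty)$. For $z\in S$, the Mazur map $M_z\xi=\sgn(\xi)|\xi|^{pz}$ is a bijection from the unit sphere of $L^p(X)$ to that of $L_z(X)$, and $M_zv=v(z)M_z$ for every Lamperti isometry~$v$. For $z$ in a compact set $K\subset S$, the maps $M_z$ and $M_z^{-1}$ have a common modulus of uniform continuity, depending only on $p$ and~$K$.
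\end{lem}

\begin{proof}
For $\re c>0$, the function $m_c(a)=\sgn(a)|a|^c$ on $\C$ is multiplicative. We have $M_z=m_{pz}$, and $M_z^{-1}=m_c$ with $c=(1-ip\operatorname{Im}z)/(p\re z)$. Given $\eta>0$, homogeneity and compactness provide $C$ such that
\[
|m_c(a)-m_c(b)|^{r/\re c}\leq\eta(|a|^r+|b|^r)+C|a-b|^r
\]
for all $a,b\in\C$, uniformly for $c$ and $r>0$ in compact sets. Now integrate.
\end{proof}

\begin{lem}\label{L:Stein}
Let $q\in(1,\infty)$ and $\ep>0$. There are a segment $K=\{\frac12+it\colon|t|\leq t_0\}$ and $\eta>0$ with the following property. Let $F(z)$ be a difference of two finite products of families of the forms $v(z)$ and $v^\dagger(z)$. If $\|F(z)\|\leq\eta$ for $z\in K$, then $\|F(1/q)\|\leq\ep$.
\end{lem}

\begin{proof}
Call a bounded family $T(z)$ analytic if $\langle T(z)\xi,\zeta\rangle$ is holomorphic for all integrable simple functions $\xi$ and~$\zeta$. The families $v(z)$ and $v^\dagger(z)$ are analytic. So is a product of two analytic families. To see this, insert between the factors finite rank averaging projections which converge strongly to~$1$ for all exponents, and use Vitali's theorem.

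Thus $F$ is analytic, and $\|F(z)\|\leq2$. We may assume $q\neq2$. The family $\exp((z-1/q)^2)F(z)$ is bounded by $2e$ on $S$, and by $e\max(\eta,2e^{-t_0^2})$ on the line $\re z=\frac12$. Apply Stein's theorem~\cite{St} between this line and a line in $S$ on the other side of~$1/q$.
\end{proof}

The next theorem is essentially due to Alspach. We use his result only for real scalars, and derive the complex case from it.

\begin{thm}\label{T:Alspach}
Let $p\in(1,\infty)\setminus\{2\}$ and $\ep>0$. There is $\delta>0$ such that whenever $\beta\colon L^p(X)\to L^p(Y)$ and $\alpha\colon L^p(Y)\to L^p(X)$ are contractions with $\|\alpha\beta-1\|\leq\delta$, there is a Lamperti isometry $v$ with $\|v-\beta\|\leq\ep$ and $\|v^\dagger-\alpha\|\leq\ep$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:UC}(2), it suffices to approximate~$\beta$. The main theorem of~\cite{Al} says that for $\tau>0$ there is $\delta>0$ such that every contraction between real $L^p$~spaces which is bounded below by $1-\delta$ is within $\tau$ of an isometry.

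Give the circle $\T$ normalized measure, and choose $c>0$ such that $a\mapsto c\re(\zeta a)$ is isometric from $\C$ to $L^p(\T)$. Apply Alspach's theorem to the operator $\xi\mapsto c\re(\zeta\,\beta\xi(y))$, from real functions on $X$ to real functions on $Y\times\T$. Let $\sigma\colon Y\times\T\to X$ be the point map of the resulting isometry. For every Borel function $f\colon X\to\{\pm1\}$ and every real unit vector $\xi$, the function
\[
(y,\zeta)\mapsto\re\big(\zeta\,[f(\sigma(y,\zeta))\,\beta\xi(y)-\beta(f\xi)(y)]\big)
\]
has norm at most $2\tau/c$. For $C\subset\T$ we have $\int_C|\re(\zeta a)|^p\,d\zeta\geq(|C|/2)^{p+1}|a|^p$. Hence, for all $\eta>0$,
\[
|C|\,|a|^p\leq\eta|a|^p+2^{p+1}\eta^{-p}\int_C|\re(\zeta a)|^p\,d\zeta.
\]
For each $y$, apply this to the two sets on which $f(\sigma(y,\cdot))$ is constant. We get
\begin{equation}\label{Eq:Al}
\int_Y\int_\T\big|f(\sigma(y,\zeta))\,\beta\xi(y)-\beta(f\xi)(y)\big|^p\,d\zeta\,d\nu(y)\leq\tau_1^p,
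\end{equation}
where $\tau_1$ depends only on $\tau$ and $p$, and $\tau_1\to0$ as $\tau\to0$.

Let $Y_0$ be the set of $y$ for which $\sigma(y,\cdot)$ takes some value $\sigma_0(y)$ on a set of measure greater than~$\frac12$. Set $\beta_1=\chi_{Y_0}\beta$. By~\eqref{Eq:Al}, $\|(f\circ\sigma_0)\beta_1\xi-\beta_1f\xi\|\leq2\tau_1$. Again by~\eqref{Eq:Al},
\[
\int_Y\int_\T\int_\T\big|f(\sigma(y,\zeta_1))-f(\sigma(y,\zeta_2))\big|^p|\beta\xi(y)|^p\,d\zeta_1\,d\zeta_2\,d\nu(y)\leq(2\tau_1)^p.
\]
Average over independent signs on the sets of a finite partition of~$X$, and let the partitions increase and separate points. For $y\notin Y_0$, the probability that $\sigma(y,\zeta_1)\neq\sigma(y,\zeta_2)$ is at least~$\frac12$. It follows that $\|(\beta-\beta_1)\xi\|\leq4\tau_1$. Both estimates extend to complex unit vectors at the cost of a factor~$2$.

Average $(f\circ\sigma_0)\beta_1f$, in the weak operator topology, against an invariant mean on the abelian group of all~$f$. We get $\beta_0$ with $\|\beta_0-\beta\|\leq12\tau_1$ and $\beta_0f=(f\circ\sigma_0)\beta_0$ for all~$f$. So $\beta_0$ preserves disjointness, and $\|\beta_0\xi\|^p=\int h|\xi|^p\,d\mu$ for a function $h$ with $|h^{1/p}-1|\leq\delta+12\tau_1$. Take $v=\beta_0h^{-1/p}$.
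\end{proof}

\section{Nuclear $L^p$~operator algebras}\label{S:Nuc}

In this section, we define nuclearity and put the approximating maps in a standard form. For $A\subset L(E)$, we norm $M_{m,n}(A)$ as operators from $l_n^p\otimes E$ to $l_m^p\otimes E$.

\begin{dfn}\label{D:Nuc}
Let $p\in(1,\infty)$. An isometric representation $A\subset L(E)$ of a Banach algebra on an $L^p$~space is \emph{admissible} if for every finite set $F\subset A$ and every $\ep>0$ there are $n$ and contractions
\[
\iota\colon l_n^p\to E,\qquad\kappa\colon E\to l_n^p,\qquad\beta\in M_{n,1}(A),\qquad\alpha\in M_{1,n}(A)
\]
such that
\[
\|\alpha(\kappa x\iota\otimes1)\beta-x\|<\ep\qquad\text{for $x\in F$.}
\]
We call $A$ a \emph{nuclear $L^p$~operator algebra} if it has an admissible representation.
\end{dfn}

The maps $x\mapsto\kappa x\iota$ and $y\mapsto\alpha(y\otimes1)\beta$ are $p$-completely contractive, so $A$ is $p$-nuclear in the sense of~\cite{ALR}. We do not claim the converse.

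\begin{rmk}\label{R:Two}
For $p=2$, we get exactly the nuclear C*-algebras; compare~\cite{LM}. Indeed, set $W=(\iota\otimes1)\beta$ and $V=\alpha(\kappa\otimes1)$. If $1\in F$, then $VW$ is close to~$1$, so $V$ is close to~$W^*$. For $x\in F$, it follows that $x^*$ is close to $V(x^*\otimes1)W$, which is in~$A$. So $A$ is selfadjoint, and the maps $W^*(\,\cdot\otimes1)W$ give the completely positive approximation property.

Conversely, a completely positive contraction $M_n\to A$ has the form $y\mapsto\beta^*(y\otimes1_m\otimes1)\beta$ for a contractive column~$\beta$, by taking the square root of its Choi matrix. A completely positive contraction $A\to M_{nm}$ is a compression of a representation. Take the direct sum of the countably many representations which are needed and a faithful one.
\end{rmk}

\begin{ntn}\label{N:D}
Let $E$, $Z_1$, and $Z_2$ be $L^p$~spaces, and let $W\colon E\to E\otimes E$ be a Lamperti isometry. We also write $W$ for $1_{Z_j}\otimes W$. For $T\colon Z_1\otimes E\to Z_2\otimes E$, set
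\[
\Theta_W(T)=W^\dagger(T\otimes1)W\qquad\text{and}\qquad D_W(T)=(T\otimes1)W-WT.
\]
We call $T$ \emph{scalar} if $T=y\otimes1_E$ for some $y\colon Z_1\to Z_2$. Then $D_W(T)=0$. In general, $\Theta_W$ is contractive and acts entrywise on matrices, $\|D_W(T)\|\leq2\|T\|$, $D_W(1\otimes T)=1\otimes D_W(T)$, and
\begin{equation}\label{Eq:Leib}
\begin{gathered}
\Theta_W(T)-T=W^\dagger D_W(T),\\
D_W(T_1T_2)=(T_1\otimes1)D_W(T_2)+D_W(T_1)T_2.
\end{gathered}
\end{equation}
\end{ntn}

\begin{dfn}\label{D:Sys}
Let $A\subset L(E)$ be a closed unital subalgebra. A Lamperti isometry $v\colon E\to l_n^p\otimes E$ is \emph{$\delta$-close to $A$} if there are contractions $\beta\in M_{n,1}(A)$ and $\alpha\in M_{1,n}(A)$ with $\|v-\beta\|\leq\delta$ and $\|v^\dagger-\alpha\|\leq\delta$.

An \emph{approximating system} for $A$ is a sequence $W_k=(\iota_k\otimes1)v_k$, in which $\iota_k\colon l_{n_k}^p\to E$ and $v_k\colon E\to l_{n_k}^p\otimes E$ are Lamperti isometries, $v_k$ is $\delta_k$-close to $A$ with $\delta_k\to0$, and $\Theta_{W_k}(x)\to x$ in norm for all $x\in A$. We set $\varphi_k(T)=\iota_k^\dagger T\iota_k$, so that $\Theta_{W_k}(T)=v_k^\dagger(\varphi_k(T)\otimes1)v_k$.
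\end{dfn}

\begin{lem}\label{L:Sys}
Let $p\in(1,\infty)$, and let $A\subset L(E)$ be a closed unital subalgebra.
\begin{enumerate}
\item If $(W_k)$ is an approximating system for $A$, then $A$ is separable, the representation is admissible, and $A=\{T\in L(E)\colon\Theta_{W_k}(T)\to T\}$.
\item If $p\neq2$ and the representation is admissible, then there is an approximating system for~$A$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(1), note that $\Theta_{W_k}$ has finite rank on $L(E)$, and that $\Theta_{W_k}(T)$ is within $2\delta_k\|T\|$ of an element $\alpha_k(\varphi_k(T)\otimes1)\beta_k$ of~$A$.

For~(2), take data as in Definition~\ref{D:Nuc}, with $1\in F$. Choose a Lamperti isometry $\iota_0\colon l_m^p\to E$, onto the span of finitely many disjoint characteristic functions, such that $\|\iota_0\iota_0^\dagger\iota-\iota\|$ and $\|\kappa\iota_0\iota_0^\dagger-\kappa\|$ are small. Replace $\iota$, $\kappa$, $\beta$, and $\alpha$ with $\iota_0$, $\iota_0^\dagger$, $(\iota_0^\dagger\iota\otimes1)\beta$, and $\alpha(\kappa\iota_0\otimes1)$. Now $\alpha\beta$ is close to~$1$, and Theorem~\ref{T:Alspach} applies. Let $F$ run through the initial segments of a dense sequence.
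\end{proof}

\section{The main estimate}\label{S:Est}

In this section, we show that an approximating system is approximately multiplicative at every exponent. Fix $p\in(1,\infty)\setminus\{2\}$, an algebra $A\subset L(E)$ with $E=L^p(X)$, and an approximating system $(W_k)$. For $q\in(1,\infty)$, set $E^q=L^q(X)$ and
\[
\lambda_q(T)=\limsup_{k\to\infty}\|D_{W_k(1/q)}(T)\|.
\]

\begin{prp}\label{P:Key}
Let $q\in(1,\infty)$ and $\ep>0$. There is $\delta>0$ such that every Lamperti isometry $v$ which is $\delta$-close to $A$ satisfies
\[
\lambda_q(v(1/q))\leq\ep\qquad\text{and}\qquad\lambda_q(v^\dagger(1/q))\leq\ep.
\]
\end{prp}

\begin{proof}
Let $K$ and $\eta$ be as in Lemma~\ref{L:Stein}. Let $v$ be $\delta$-close to $A$, and set $e=vv^\dagger$. Then $v$ and $e$ are within $\delta$ and $2\delta$ of matrices over~$A$. So for $W=W_k$ with $k$ sufficiently large,
\begin{equation}\label{Eq:Hyp}
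\|\Theta_W(v)-v\|\leq3\delta\qquad\text{and}\qquad\|\Theta_W(e)-e\|\leq5\delta.
\end{equation}

Our first claim is that there is a function $\gamma(\delta)>0$, depending only on $p$ and $K$, with $\gamma(\delta)\to0$ as $\delta\to0$, such that \eqref{Eq:Hyp} implies
\begin{equation}\label{Eq:C1}
\|D_{W(z)}(v(z))\|\leq\gamma(\delta)\qquad\text{for $z\in K$.}
\end{equation}
For a unit vector $\xi\in E$, applying $W^\dagger$ gives
\[
\|(v\otimes1)W\xi+Wv\xi\|\geq\|\Theta_W(v)\xi+v\xi\|\geq2-3\delta.
\]
By Lemma~\ref{L:UC}(1), the Lamperti isometries $(v\otimes1)W$ and $Wv$ are close. The claim follows from Lemma~\ref{L:Mazur}.

Our second claim is that there are $\theta<1$ and $\delta_0>0$, depending only on $p$ and $K$, such that \eqref{Eq:Hyp} with $\delta\leq\delta_0$ implies
\begin{equation}\label{Eq:C2}
\big\|(v(z)^*\otimes1)W(z)\big(1-v(z)v(z)^*\big)\big\|\leq\theta\qquad\text{for $z\in K$.}
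\end{equation}
Choose $a\in(0,1)$ such that each $M_z$ takes unit vectors at distance at most $a$ to unit vectors at distance at most~$1$. Choose $c\in(0,1)$ such that each $M_z^{-1}$ takes unit vectors at distance at most $c$ to unit vectors at distance at most~$a/8$. Set $\delta_0=a/20$ and $\theta=1-c^2/2$.

If \eqref{Eq:C2} fails, there are unit vectors $\xi$ and $\zeta$, with $\xi$ orthogonal to the range of $v(z)$, such that $\|W(z)\xi-(v(z)\otimes1)\zeta\|\leq c$. Set $\xi_0=M_z^{-1}\xi$. Then $W\xi_0$ is within $a/8$ of the range of $v\otimes1$, so $\|(e\otimes1)W\xi_0-W\xi_0\|\leq a/4$. Applying $W^\dagger$ and using~\eqref{Eq:Hyp}, we get $\|e\xi_0-\xi_0\|\leq a/2$. So $\xi_0$ is within $a$ of a unit vector in the range of~$v$. Hence $\xi$ is within $1$ of a unit vector in the range of $v(z)$, which contradicts orthogonality. The second claim is proved.

The bound $\theta$ need not be small. We improve it by comparing three stages. Assume $\delta\leq\delta_0$, and write $\gamma=\gamma(\delta)$. Let $u=W_j$, with $j$ so large that \eqref{Eq:Hyp} holds with $u$ in place of~$W$. Fix $z\in K$, evaluate all families at~$z$, and suppress it in the notation. Define
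\[
R=(v^*\otimes1)(1\otimes u).
\]
By \eqref{Eq:C1}, $\|(v\otimes1)u-(1\otimes u)v\|\leq\gamma$. This inequality and its adjoint give
\[
\|Rv-u\|\leq\gamma\qquad\text{and}\qquad\|u^*R-v^*\|\leq\gamma.
\]
With \eqref{Eq:C2}, the first of these gives $\|R-uv^*\|\leq\theta+\gamma$.

Let $D=D_{W_k(z)}$, for any~$k$. The factor $v^*\otimes1$ in $R$ is scalar, so $\|D(R)\|\leq\|D(u)\|$. Since $u^*u=1$, \eqref{Eq:Leib} gives $\|D(u^*)u\|\leq\|D(u)\|$. Therefore
\begin{align*}
\|D(v^*)\|&\leq2\gamma+\|D(u^*R)\|\leq2\gamma+\|D(u)\|+\|D(u^*)R\|\\
&\leq2\gamma+2\|D(u)\|+(\theta+\gamma)\|D(u^*)\|\\
&\leq4\gamma+2\|D(v_j)\|+\theta\|D(v_j^*)\|.
\end{align*}
At the last step we used $\|D(u^*)\|\leq2$ and the fact that $\iota_j\otimes1$ is scalar.

Set
\[
\Lambda(v)=\limsup_{k\to\infty}\,\sup_{z\in K}\|D_{W_k(z)}(v(z)^*)\|\qquad\text{and}\qquad L=\limsup_{j\to\infty}\Lambda(v_j)\leq2.
\]
Using \eqref{Eq:C1} for $v_j$, we get $\Lambda(v)\leq4\gamma(\delta)+2\gamma(\delta_j)+\theta\Lambda(v_j)$ for all large~$j$. Thus $\Lambda(v)\leq4\gamma(\delta)+\theta L$. Take $v=v_i$ and let $i\to\infty$. The result is $L\leq\theta L$, so $L=0$. Consequently $\Lambda(v)\leq4\gamma(\delta)$.

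Now choose $\delta\leq\delta_0$ with $5\gamma(\delta)\leq\eta$. For all large $k$, both $D_{W_k(z)}(v(z))$ and $D_{W_k(z)}(v^\dagger(z))$ have norm at most $\eta$ on~$K$. Lemma~\ref{L:Stein} completes the proof.
\end{proof}

\section{Changing the exponent}\label{S:Main}

In this section, we construct $A^{(q)}$ and prove that the construction is functorial. We keep the notation of Section~\ref{S:Est}, and write $\Theta_k^q=\Theta_{W_k(1/q)}$.

\begin{dfn}\label{D:Aq}
For $q\in(1,\infty)$, define
\[
A^{(q)}=\big\{T\in L(E^q)\colon\|\Theta_k^q(T)-T\|\to0\big\}.
\]
\end{dfn}

Set $\ep_k=\lambda_q(v_k(1/q))+\lambda_q(v_k^\dagger(1/q))$. By Proposition~\ref{P:Key}, $\ep_k\to0$. For any matrix $T$ over $L(E^q)$, the operator $\Theta_k^q(T)$ is a product of an amplification of $v_k^\dagger(1/q)$, a scalar operator of norm at most $\|T\|$, and an amplification of $v_k(1/q)$. So \eqref{Eq:Leib} gives
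\begin{equation}\label{Eq:Star}
\lambda_q(\Theta_k^q(T))\leq\ep_k\|T\|.
\end{equation}
Since $\lambda_q$ is a continuous seminorm, \eqref{Eq:Star} and \eqref{Eq:Leib} imply that
\begin{equation}\label{Eq:Ker}
A^{(q)}=\{T\in L(E^q)\colon\lambda_q(T)=0\}.
\end{equation}

The iteration in the next lemma is of the kind used for generalized inductive limits~\cite{BK}.

\begin{lem}\label{L:Lift}
Let $T$ be a finite matrix over $L(E^q)$ with $\lambda_q(T)<\eta$. Then there are $k_1<k_2<\cdots$ such that $(\Theta_{k_r}^q\circ\cdots\circ\Theta_{k_1}^q)(T)$ converges in norm to a matrix $T_\infty$ over $A^{(q)}$. Moreover, $\|T_\infty\|\leq\|T\|$ and $\|T_\infty-T\|<\eta$.
\end{lem}

\begin{proof}
Choose $\eta_0>\lambda_q(T)$ and $\eta_1,\eta_2,\ldots>0$ with $\sum_{r\geq0}\eta_r<\eta$. Set $T_0=T$. Given $T_{r-1}$ with $\lambda_q(T_{r-1})<\eta_{r-1}$, choose $k_r$ so large that $T_r=\Theta_{k_r}^q(T_{r-1})$ is within $\eta_{r-1}$ of $T_{r-1}$, and $\ep_{k_r}\|T\|<\eta_r$. Then $\lambda_q(T_r)<\eta_r$ by~\eqref{Eq:Star}. The sequence is Cauchy, and $\lambda_q$ vanishes on its limit, hence on the entries of the limit.
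\end{proof}

\begin{thm}\label{T:Alg}
Let $p\in(1,\infty)\setminus\{2\}$, let $A\subset L(E)$ be an admissible representation on an $L^p$~space, and let $q,r\in(1,\infty)$.
\begin{enumerate}
\item $A^{(q)}$ is a closed unital subalgebra of $L(E^q)$ which does not depend on the approximating system, and $A^{(p)}=A$.
\item $(W_k(1/q))$ is an approximating system for $A^{(q)}$. In particular, $A^{(q)}$ is a nuclear $L^q$~operator algebra, and $A^{(2)}$ is a nuclear C*-algebra.
\item If $q\neq2$, then $(A^{(q)})^{(r)}=A^{(r)}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{Eq:Ker} and~\eqref{Eq:Leib}, $A^{(q)}$ is a closed unital subalgebra. Lemma~\ref{L:Sys}(1) gives $A^{(p)}=A$. Let $\widetilde\lambda_q$ be the seminorm of a second approximating system. Proposition~\ref{P:Key}, applied to that system and the isometries $v_k$, shows as in~\eqref{Eq:Star} that $\widetilde\lambda_q(\Theta_k^q(T))\to0$ for every~$T$. So $\widetilde\lambda_q$ vanishes on $A^{(q)}$. By symmetry, the two systems give the same algebra.

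By Lemma~\ref{L:Lift}, $v_k(1/q)$ is $(\ep_k+1/k)$-close to $A^{(q)}$. With Definition~\ref{D:Aq}, this is the first statement of~(2). The others follow from Lemma~\ref{L:Sys}(1) and Remark~\ref{R:Two}. For~(3), compute $(A^{(q)})^{(r)}$ using the system in~(2).
\end{proof}

\begin{thm}\label{T:CC}
Let $p\in(1,\infty)\setminus\{2\}$, and let $A\subset L(E)$ be an admissible representation. Then every contractive representation $\rho$ of $A$ on an $L^p$~space is $p$-completely contractive.
\end{thm}

\begin{proof}
Let $b_j$ and $a_j$ be the entries of $v_k$ and $v_k^\dagger$, and set $h_j=v_k^\dagger(e_{j,j}\otimes1)v_k$. By~\eqref{Eq:CE}, the $h_j$ are multiplications by nonnegative functions with sum~$1$, and
\begin{equation}\label{Eq:Dom}
\|b_j\xi\|_p^p\leq\int h_j|\xi|^p\qquad\text{and}\qquad\|a_j'\zeta\|_{p'}^{p'}\leq\int h_j|\zeta|^{p'}
\end{equation}
for all $\xi$ and~$\zeta$. These properties persist if some $\Theta_l^p$ is applied to all the $a_j$, $b_j$, and $h_j$. Indeed, by~\eqref{Eq:CE},
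\[
\|\Theta_l^p(b_j)\xi\|_p^p\leq\|(b_j\otimes1)W_l\xi\|_p^p\leq\int(h_j\otimes1)|W_l\xi|^p=\int\Theta_l^p(h_j)|\xi|^p,
\]
and the calculation for the transposes is the same. They also persist under norm limits.

The matrix $\operatorname{diag}(v_k,v_k^\dagger,h_1,\ldots,h_{n_k})$ has $\lambda_p\leq\ep_k$. Apply Lemma~\ref{L:Lift} to it. We may then assume that $a_j,b_j,h_j\in A$, and that $\beta_k=(b_j)$ and $\alpha_k=(a_j)$ are within $\ep_k+1/k$ of $v_k$ and $v_k^\dagger$. For $t>0$, \eqref{Eq:Dom} says that the elements $b_j(h_j+t)^{-1/p}$ and $(h_j+t)^{-1/p'}a_j$ of $A$ are contractions.

Each $\rho(h_j)$ is hermitian with spectrum in $[0,1]$. So it is multiplication by a nonnegative function, by Proposition~2.7 of~\cite{CGT}. Applying $\rho$ to the contractions above and letting $t\to0$, we see that \eqref{Eq:Dom} holds for $\rho(a_j)$, $\rho(b_j)$, and $\rho(h_j)$. Summing over $j$ shows that $\rho(\beta_k)$ and $\rho(\alpha_k)$ are contractions. For $x\in A$,
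\begin{equation}\label{Eq:Rho}
\rho(x)=\lim_{k\to\infty}\rho(\alpha_k)(\varphi_k(x)\otimes1)\rho(\beta_k),
\end{equation}
and the maps on the right are $p$-completely contractive.
\end{proof}

\begin{rmk}
The usual tensor product property of nuclear C*-algebras follows. Let $B\subset L(F)$ be an $L^p$~operator algebra, and let $\pi$ be a $p$-completely contractive representation of $B$ whose range commutes with $\rho(A)$. Then \eqref{Eq:Rho} gives $\|\sum_i\rho(x_i)\pi(y_i)\|\leq\|\sum_ix_i\otimes y_i\|$, the second norm being taken on $E\otimes F$.
\end{rmk}

Let $\mathcal{N}_p$ be the category of nuclear $L^p$~operator algebras and contractive homomorphisms. For each object, fix an admissible representation.

\begin{thm}\label{T:Main}
Let $p\in(1,\infty)\setminus\{2\}$ and $q\in(1,\infty)$.
\begin{enumerate}
\item Every contractive representation $\rho$ of $A\in\mathcal{N}_p$ on a space $L^p(Y)$ canonically determines a contractive representation $\rho^{(q)}$ of $A^{(q)}$ on $L^q(Y)$. The assignment $\rho\mapsto\rho^{(q)}$ is injective, and it is bijective if $q\neq2$.
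\item The construction is a faithful functor from $\mathcal{N}_p$ to $\mathcal{N}_q$. Up to canonical isometric isomorphism, $A^{(q)}$ does not depend on the admissible representation.
\item If $q\neq2$, this functor is an equivalence of categories, with inverse $B\mapsto B^{(p)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho\colon A\to L(G)$ be contractive, with $G=L^p(Y)$. Let $\beta_k$ and $\alpha_k$ be contractions over $A$ within $\delta_k$ of $v_k$ and $v_k^\dagger$. By Theorems \ref{T:CC} and~\ref{T:Alspach}, after discarding finitely many $k$ there are Lamperti isometries $v_k^\rho\colon G\to l_{n_k}^p\otimes G$ with
\[
\|v_k^\rho-\rho(\beta_k)\|\to0\qquad\text{and}\qquad\|(v_k^\rho)^\dagger-\rho(\alpha_k)\|\to0.
\]
Let $A_\rho=\{x\oplus\rho(x)\colon x\in A\}\subset L(E\oplus G)$. The isometries $v_k\oplus v_k^\rho$, together with the maps $\iota_k$ into the summand $E$, give an approximating system for~$A_\rho$. By Definition~\ref{D:Aq}, every element of $A_\rho^{(q)}$ has the form $T\oplus\widetilde T$, with $T\in A^{(q)}$ and
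\begin{equation}\label{Eq:Tilde}
\widetilde T=\lim_{k\to\infty}(v_k^\rho)^\dagger(1/q)\,\big(\iota_k^\dagger(1/q)\,T\,\iota_k(1/q)\otimes1\big)\,v_k^\rho(1/q).
\end{equation}
So $\|\widetilde T\|\leq\|T\|$, and $T\oplus\widetilde T\mapsto T$ is an isometric homomorphism from $A_\rho^{(q)}$ to $A^{(q)}$.

This map has dense range, and is therefore surjective. Indeed, let $T\in A^{(q)}$, and apply the $k$th approximating map for $A_\rho^{(q)}$ to $T\oplus0$. The first component of the result is $\Theta_k^q(T)$. By \eqref{Eq:Star} and Lemma~\ref{L:Lift}, its distance to $A_\rho^{(q)}$ tends to zero.

Define $\rho^{(q)}(T)=\widetilde T$. The graph of $\rho^{(q)}$ is $A_\rho^{(q)}$. By Theorem~\ref{T:Alg}, it does not depend on any choices, $\rho^{(p)}=\rho$, and $(\rho^{(q)})^{(r)}=\rho^{(r)}$ when $q\neq2$. This proves~(1) for $q\neq2$. From \eqref{Eq:Tilde} we see that $(\rho\oplus\pi)^{(q)}=\rho^{(q)}\oplus\pi^{(q)}$, and that the inclusion of $A$ goes to the inclusion of $A^{(q)}$.

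Suppose $\rho^{(2)}=\pi^{(2)}$. Apply Lemma~\ref{L:Lift} to $(v_k\oplus v_k^\rho\oplus v_k^\pi)(1/2)$ and the algebra $A_{\rho\oplus\pi}^{(2)}$, in which the last two components of every element agree. We get $\|v_k^\rho(1/2)-v_k^\pi(1/2)\|\to0$. By Lemmas \ref{L:Mazur} and~\ref{L:UC}(2), $\|v_k^\rho-v_k^\pi\|\to0$, and the same is true of the reverses. So $\rho=\pi$ by~\eqref{Eq:Rho}. This completes the proof of~(1).

Now suppose $\rho(A)\subset B$, with $B\subset L(G)$ admissible. Then $v_k^\rho$ is $\delta_k'$-close to $B$, with $\delta_k'\to0$. Proposition~\ref{P:Key} for $B$, together with \eqref{Eq:Tilde} and~\eqref{Eq:Ker}, shows that $\rho^{(q)}(A^{(q)})\subset B^{(q)}$. Let $\pi$ be a contractive representation of~$B$. The range of $\rho\oplus(\pi\circ\rho)$ is in $B_\pi$. By what was just proved, the range of $\rho^{(q)}\oplus(\pi\circ\rho)^{(q)}$ is in $B_\pi^{(q)}$, which is the graph of $\pi^{(q)}$. That is,
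\[
(\pi\circ\rho)^{(q)}=\pi^{(q)}\circ\rho^{(q)}.
\]
So we have a functor, and it is faithful by~(1). Applying it to the identity maps between two admissible representations of $A$ finishes the proof of~(2). Part~(3) follows from Theorem~\ref{T:Alg}(3) and the relation $(\rho^{(q)})^{(p)}=\rho$.
\end{proof}

\section{Groupoid algebras}\label{S:Gpd}

In this section, we check that the construction agrees with the known analogs. For a Hausdorff \'etale groupoid $G$, let $F_{\mathrm r}^p(G)$ be the closure of $C_{\mathrm c}(G)$ acting by convolution on $\bigoplus_xl^p(G_x)$, where $G_x=s^{-1}(x)$. The norm is unchanged if $x$ runs only through a dense subset of $G^{(0)}$.

\begin{prp}\label{P:Gpd}
Let $G$ be a second countable amenable Hausdorff \'etale groupoid with compact unit space, and let $p\in(1,\infty)\setminus\{2\}$. Then $F_{\mathrm r}^p(G)$ is nuclear, and $F_{\mathrm r}^p(G)^{(q)}=F_{\mathrm r}^q(G)$ for all $q\in(1,\infty)$. In particular, $(\OP{d}{p})^{(q)}=\OP{d}{q}$.
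\end{prp}

\begin{proof}
By amenability~\cite{AR}, there are nonnegative functions $P_k\in C_{\mathrm c}(G)$ with sum $1$ on each range fiber, such that
\[
\sum_{r(\eta)=s(\zeta)}|P_k(\zeta\eta)-P_k(\eta)|\to0
\]
uniformly for $\zeta$ in compact sets. Fix $P=P_k$, with support~$C$, a finite set $F\subset C_{\mathrm c}(G)$, and $\ep>0$.

For $x\in G^{(0)}$, choose disjoint open bisections $U_j\ni j$, for $j\in C\cap G_x$, with a common source~$V_x$. Shrinking $V_x$, we may assume that they cover $C\cap s^{-1}(V_x)$, and that each $f\in F$ varies by less than $\ep$ on each $U_lU_j^{-1}$. Choose a finite partition of unity $(g_x)$ subordinate to some of the sets~$V_x$. Let $J$ be the union of the corresponding sets $C\cap G_x$. For $j\in J$ with source $x$, define $h_j\in C_{\mathrm c}(U_j)$ by $h_j(\eta)=g_x(s(\eta))P(\eta)$.

Let $\Omega$ be the union of the fibers $G_x$ over a countable dense set containing all the points used at all stages. Let $\iota\colon l^p(J)\to l^p(\Omega)$ be the inclusion. Since $\sum_jh_j=P$, the column $v$ with entries $\eta\mapsto h_j(\eta^{-1})^{1/p}$ is a Lamperti isometry, and $v^\dagger$ has entries $h_j^{1/p'}$. The operators $v(1/q)$ and $v^\dagger(1/q)$ are given by the same formulas with $q$ in place of~$p$.

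The compression of $f$ to $l^q(J)$ has $(l,j)$ entry $f(lj^{-1})$ if $s(l)=s(j)$, and $0$ otherwise. So for $f\in F$, the function $\Theta^q(f)$ is uniformly within $\ep$ of $c\cdot f$, where
\[
c(\zeta)=\sum_{r(\eta)=s(\zeta)}P(\zeta\eta)^{1/q'}P(\eta)^{1/q}.
\]
The difference is supported in $CC^{-1}$, so its norm is at most $N\ep$, with $N$ depending only on~$C$. Also $|1-c(\zeta)|\leq\sum_\eta|P(\zeta\eta)-P(\eta)|$. Choose $\ep=1/(kN)$ at stage $k$, and let the sets $F$ increase to a set which is dense in $C_{\mathrm c}(G)$ in the inductive limit topology. We obtain isometries $W_k$ such that $(W_k(1/q))$ is an approximating system for $F_{\mathrm r}^q(G)$ for every~$q$. Apply Lemma~\ref{L:Sys}(1).

The regular representation of the Cuntz groupoid is a spatial representation of~$L_d$. So its algebra is $\OP{d}{p}$, by Theorem~8.7 of~\cite{Ph1}.
\end{proof}

\section{A second analog of the Cuntz algebra}\label{S:H}

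In this section, we construct a nuclear algebra which does not come from an \'etale groupoid. We use the generators of Example~3.10 of~\cite{Ph1}, with extra variables added to make certain finite groups act freely.

Fix $d\geq2$, and set $\omega=\exp(2\pi i/d)$ and $\Z_d=\Z/d\Z$. Let
\[
X=\Z\times\prod_{i\in\Z}\Z_d\times\prod_{i\geq1}\Z_d,
\]
with counting measure on the first factor and normalized Haar measure on the others. We call the first coordinate of $(m,a,b)\in X$ its \emph{level}. Let $\widehat a_i=a_{i+1}$ and $\widehat b_i=b_{i+1}$, and let $1_i$ denote the $i$th coordinate vector. For $i\geq1$, define
\begin{gather*}
(s\xi)(m,a,b)=\xi\big(m-1,\widehat a,\widehat b\big),\\
(U_i\xi)(m,a,b)=\xi(m,a,b+1_i),\qquad(V_i\xi)(m,a,b)=\omega^{b_i}\xi(m,a+1_i,b).
\end{gather*}
Set $t=s^\dagger$. These formulas do not depend on $p$, and they define contractions on every $L^p(X)$. Operators $U_i$ and $V_j$ with different indices commute, and
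\[
U_iV_i=\omega V_iU_i,\quad sU_i=U_{i+1}s,\quad sV_i=V_{i+1}s,\quad ts=1,\quad st=\frac1d\sum_{k=1}^dU_1^k.
\]

For $j=1,2,\ldots,d$, set $s_j=V_1^js$ and $t_j=tV_1^{-j}$. Then $s_d=s$, $t_d=t$, and $s_jt_j$ is the spectral projection of $U_1$ for the eigenvalue~$\omega^j$. So $t_js_k=\delta_{j,k}$ and $\sum_js_jt_j=1$. This is a representation of the Leavitt algebra $L_d$ which is contractive on generators. We identify $L_d$ with its image, and grade it by $\deg(s_j)=1$ and $\deg(t_j)=-1$.

\begin{dfn}\label{D:H}
For $p\in(1,\infty)$, let $\HP{d}{p}$ be the closure of $L_d$ in $L(L^p(X))$.
\end{dfn}

For $p=2$ we have $t_j=s_j^*$, so $\HP{d}{2}=\mathcal{O}_d$ by~\cite{Cu}.

\begin{thm}\label{T:H}
Let $p\in(1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item $\HP{d}{p}$ is nuclear, and $(\HP{d}{p})^{(q)}=\HP{d}{q}$ for all $q\in(1,\infty)$. In particular, $(\HP{d}{p})^{(2)}=\mathcal{O}_d$.
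\item The identity map of $L_d$ extends to an injective contractive homomorphism $\psi\colon\HP{d}{p}\to\mathcal{O}_d$.
\item $\HP{d}{p}$ has an approximate diagonal of norm~$1$.
\item For every nonzero $x\in\HP{d}{p}$ there are $a,b\in\HP{d}{p}$ with $axb=1$.
\item $\HP{d}{p}$ is not isomorphic as a Banach algebra to $F_{\mathrm r}^p(G)$ for any Hausdorff \'etale groupoid $G$, or to any C*-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
The degree zero part of $L_d$ is the increasing union of the algebras $B_N\cong M_{d^N}$ spanned by the $s_\mu t_\nu$, for words $\mu$ and $\nu$ of length~$N$. We have $U_1,V_1\in B_1$, $U_{i+1}=\sum_js_jU_it_j$, and $V_{i+1}=\sum_js_jV_it_j$. So the monomials in $U_1,V_1,\ldots,U_N,V_N$ give a projective representation $g\mapsto u_g$ of $\Gamma=\Z_d^{2N}$ in~$B_N$.

Let $X_0$ be the set of points of level $0$ with $a_i=b_i=0$ for $1\leq i\leq N$, and let $\chi$ be its characteristic function. The functions $u_g\chi$ are unimodular on their supports, and the supports partition level~$0$. In particular, the $u_g$ are linearly independent, so they span~$B_N$.

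Let $H$ be $L^p(X)$ or $L^2(X)$. Define contractions $\beta_0\colon H\to L^p(X,H)$ and $\alpha_0\colon L^p(X,H)\to H$ by
\[
\beta_0\zeta=\sum_{g\in\Gamma}u_g\chi\otimes u_g^{-1}\zeta\qquad\text{and}\qquad\alpha_0\Xi=\sum_{g\in\Gamma}u_g\int_{X_0}(u_g^{-1}\otimes1)\Xi.
\]
Then $\alpha_0\beta_0=1$, and $(y\otimes1)\beta_0=\beta_0y$ for $y\in B_N$. For $1\leq K\leq N$, set
\[
\beta=K^{-1/p}\sum_{k=0}^{K-1}(t^k\otimes1)\beta_0s^k\qquad\text{and}\qquad\alpha=K^{-1/p'}\sum_{l=0}^{K-1}t^l\alpha_0(s^l\otimes1).
\]
The $k$th term of $\beta$ takes values on level $-k$, and the $l$th term of $\alpha$ depends only on level~$-l$. So $\alpha$ and $\beta$ are contractions.

Let $x\in L_d$ be homogeneous of degree $r$, with $|r|\leq K$. Take $N$ so large that $s^lxt^k\in B_N$ whenever $0\leq k,l<K$ and $k=l+r$. The term $t^l\alpha_0(s^lxt^k\otimes1)\beta_0s^k$ vanishes unless $k=l+r$, by comparing levels. If $k=l+r$, it is equal to $t^ls^lxt^ks^k=x$. Thus
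\begin{equation}\label{Eq:Fejer}
\alpha(x\otimes1)\beta=(1-|r|/K)x.
\end{equation}

We prove~(1). Take $H=L^p(X)$. Then $\alpha\beta=1$, so $\beta$ is a Lamperti isometry with reverse~$\alpha$. Since $s^kt^k\in B_N$, the $k$th term $\beta_k=(t^k\otimes1)\beta_0s^k$ satisfies $(s^k\otimes1)\beta_k=\beta_0s^k$. So it is a Lamperti isometry whose weight has modulus $0$ or~$1$. It follows that $\beta(1/q)$ is given by the formula for $\beta$ with $q$ in place of~$p$. By Lemma~\ref{L:UC}(2), the same is true of its reverse. The finitely many functions $t^ku_g\chi$ are simple, so $\beta=(\iota\otimes1)v$ as in Definition~\ref{D:Sys}, and the entries of $v(1/q)$ and $v^\dagger(1/q)$ are in~$L_d$. Let $K\to\infty$, with $N$ growing fast enough. By~\eqref{Eq:Fejer}, we get an approximating system for $\HP{d}{q}$ for every~$q$. Apply Lemma~\ref{L:Sys}(1).

For~(2) we use transference, as in Herz~\cite{He}. Take $H=L^2(X)$. By the Marcinkiewicz--Zygmund theorem, the norm of $x\otimes1$ on $L^p(X,H)$ equals the norm of $x$ on $L^p(X)$. So \eqref{Eq:Fejer}, applied to the homogeneous components of $x\in L_d$, gives $\|x\|_2\leq\|x\|_p$ in the limit. Thus $\psi$ exists. It is injective because $x$ and $\psi(x)$ agree on $L^p(X)\cap L^2(X)$.

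For~(3), define elements of the projective tensor square by
\[
m_0=\frac1{|\Gamma|}\sum_{g\in\Gamma}u_g\otimes u_g^{-1}\qquad\text{and}\qquad m=\frac1K\sum_{k=0}^{K-1}t^km_0s^k.
\]
Then $\|m\|\leq1$, multiplication sends $m$ to~$1$, and $ym_0=m_0y$ for $y\in B_N$. For $x$ as above and $k=l+r$,
\[
xt^km_0s^k=t^l(s^lxt^k)m_0s^k=t^lm_0s^lx.
\]
So $\|xm-mx\|\leq2|r|\|x\|/K$, which proves~(3).

For~(4) we adapt the argument of~\cite{Cu} and~\cite{Ph2}. Fix an infinite word which is not eventually periodic, and let $\mu_n$ be its initial segment of length~$n$. For $y\in L_d$, the sequence $t_{\mu_n}ys_{\mu_n}$ is eventually a constant scalar $f(y)$, as one checks on monomials. The maps $y\mapsto t_{\mu_n}ys_{\mu_n}$ are contractive in both norms. So $f$ extends to a state on $\mathcal{O}_d$, and $t_{\mu_n}ys_{\mu_n}\to f(\psi(y))\cdot1$ for all $y\in\HP{d}{p}$. Let $x\neq0$. Since $\mathcal{O}_d$ is simple and $\psi(x)\neq0$, there are $a,b\in L_d$ with $f(\psi(axb))\neq0$. Then $t_{\mu_n}axbs_{\mu_n}$ is invertible for large~$n$.

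We prove~(5). Suppose $\HP{d}{p}\cong F_{\mathrm r}^p(G)$. If $G$ has a finite orbit $O$, then $f\mapsto\sum_{x\in O}f(x)$ extends to a trace $\tau$ with $\tau(1)\neq0$. This contradicts $\tau(1)=\sum_j\tau(s_jt_j)=d\tau(1)$.

So $G$ has an infinite orbit. Given $n$, choose $n$ open bisections with a common nonempty source and disjoint ranges. There are then contractions $b_1,\ldots,b_n\in C_{\mathrm c}(G)$ supported in these bisections, with adjoints $a_j$, and a nonzero $g\in C_{\mathrm c}(G^{(0)})$, such that $a_jb_jg=ga_jb_j=g$. For all choices of signs,
\[
\Big\|\sum_j\pm b_j\Big\|\leq n^{1/p}\qquad\text{and}\qquad\Big\|\sum_j\pm a_j\Big\|\leq n^{1/p'}.
\]
By~(2), there is a bounded injective representation $\pi$ of $F_{\mathrm r}^p(G)$ on a Hilbert space. Set $C=\|\pi\|$. A unit vector $\xi$ in the range of $\pi(g)$ satisfies $\|\pi(b_j)\xi\|\geq1/C$ for all~$j$. Averaging over signs gives $n\leq C^4n^{2/p}$. The same argument with the operators $\pi(a_j)^*$ gives $n\leq C^4n^{2/p'}$. Since $p\neq2$, one of these fails for large~$n$.

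Finally, suppose $\HP{d}{p}$ is isomorphic to a C*-algebra. Every algebra norm on a C*-algebra dominates a multiple of the C*-norm~\cite{Cl}, so $\psi$ is bounded below. Copies of $y\in B_1$ at the indices $1,\ldots,n$ act on different variables, so their product has norms $\|y\|_p^n$ and $\|y\|_2^n$. Hence $\|y\|_p=\|y\|_2$ on~$B_1$. The selfadjoint elements of $B_1\cong M_d$ are then hermitian on $L^p(X)$. So they are multiplication operators, and they commute. This is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D.~E.\ Alspach, \emph{Small into isomorphisms on $L_p$ spaces}, Illinois J.\ Math.\ \textbf{27} (1983), 300--314.

\bibitem{ALR} G.~An, J.-J.\ Lee, and Z.-J.\ Ruan, \emph{On $p$-approximation properties for $p$-operator spaces}, J.~Funct.\ Anal.\ \textbf{259} (2010), 933--974.

\bibitem{AR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable Groupoids}, L'Enseignement Math\'ematique, Geneva, 2000.

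\bibitem{BFGM} U.~Bader, A.~Furman, T.~Gelander, and N.~Monod, \emph{Property (T) and rigidity for actions on Banach spaces}, Acta Math.\ \textbf{198} (2007), 57--105.

\bibitem{BK} B.~Blackadar and E.~Kirchberg, \emph{Generalized inductive limits of finite-dimensional C*-algebras}, Math.\ Ann.\ \textbf{307} (1997), 343--380.

\bibitem{CGT} Y.~Choi, E.~Gardella, and H.~Thiel, \emph{Rigidity results for $L^p$-operator algebras and applications}, Adv.\ Math.\ \textbf{452} (2024); arXiv:1909.03612.

\bibitem{Cl} S.~B.\ Cleveland, \emph{Homomorphisms of non-commutative *-algebras}, Pacific J.\ Math.\ \textbf{13} (1963), 1097--1109.

\bibitem{Cu} J.~Cuntz, \emph{Simple C*-algebras generated by isometries}, Comm.\ Math.\ Phys.\ \textbf{57} (1977), 173--185.

\bibitem{Ga} E.~Gardella, \emph{A modern look at algebras of operators on $L^p$-spaces}, Expo.\ Math.\ \textbf{39} (2021), 420--453.

\bibitem{GG} E.~Gardella and J.~Gundelach, \emph{Embeddings of $L^p$-operator algebras}, arXiv:2601.15204.

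\bibitem{GL} E.~Gardella and M.~Lupini, \emph{Representations of \'etale groupoids on $L^p$-spaces}, Adv.\ Math.\ \textbf{318} (2017), 233--278.

\bibitem{He} C.~Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{154} (1971), 69--82.

\bibitem{La} J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J.\ Math.\ \textbf{8} (1958), 459--466.

\bibitem{LM} C.~Le Merdy, \emph{Finite rank approximation and semidiscreteness for linear operators}, Ann.\ Inst.\ Fourier \textbf{49} (1999), 1869--1901.

\bibitem{Ph1} N.~C.\ Phillips, \emph{Analogs of Cuntz algebras on $L^p$ spaces}, arXiv:1201.4196.

\bibitem{Ph2} N.~C.\ Phillips, \emph{Simplicity of UHF and Cuntz algebras on $L^p$ spaces}, arXiv:1309.0115.

\bibitem{PV} N.~C.\ Phillips and M.~G.\ Viola, \emph{Classification of spatial $L^p$ AF algebras}, Internat.\ J.\ Math.\ \textbf{31} (2020).

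\bibitem{Pi} G.~Pisier, \emph{Introduction to Operator Space Theory}, Cambridge University Press, 2003.

\bibitem{St} E.~M.\ Stein, \emph{Interpolation of linear operators}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{83} (1956), 482--492.

\end{thebibliography}

\end{document}
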